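\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\fF}{{\mathcal F}}
\newcommand{\lk}{{\rm lk}}

\begin{document}
\title[Unimodality without the Gorenstein property]{Contingency tables, odd
lattice points and unimodality without the Gorenstein property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating function of magic squares has a symmetric and unimodal
numerator, by a theorem of Athanasiadis which has since been extended to
all Gorenstein polytopes with the integer decomposition property. We show
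that these results are special cases of a theorem with no Gorenstein
hypothesis. For any polytope with the integer decomposition property, and
any residue class modulo two which avoids the boundary of the cone over it,
the generating function of that class has a symmetric and unimodal
numerator. Every other class has the same property once it is weighted by
the distances to the facets which it meets. The theorem applies to
contingency tables with odd entries and arbitrary margins, to magic
labelings of nonregular graphs and to sign-graded posets.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A \emph{contingency table} is a matrix of nonnegative integers with
prescribed row and column sums, called its \emph{margins}. The $n \times n$
tables with all margins equal to $r$ are the \emph{magic squares}, and their
number is denoted by $H_n(r)$. Stanley showed that the numerator of
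$\sum_r H_n(r) t^r$ has symmetric coefficients and conjectured that they are
unimodal \cite[Section I.1]{StCCA}. Athanasiadis proved the conjecture as a
case of a general result \cite[Theorem 3.5]{Ath}: if an integer polytope has
a compressed ordering which ends with the vertices of a special simplex, then
the numerator of its Ehrhart series satisfies the conditions of the
$g$-theorem.

Replacing each entry $x$ by $2x+1$ turns the magic squares with line sum $r$
into those with line sum $2r+n$ and only odd entries. In this form,
Stanley's conjecture turns out to hold for all margins.

\begin{theorem}
Let $a_1,\dots,a_p$ and $b_1,\dots,b_q$ be positive integers with
$\sum a_i = \sum b_j$ and let $m = (p-1)(q-1)$. Let $O(r)$ be the number of
$p \times q$ matrices with positive odd entries, row sums $ra_1,\dots,ra_p$
and column sums $rb_1,\dots,rb_q$. Then
\begin{equation}
\sum_{r \ge 0} \, O(r) \, t^r =
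\frac{h_0 + h_1 t + \cdots + h_{2m+2} t^{2m+2}}{(1-t^2)^{m+1}},
\label{series}
\end{equation}
where the $h_i$ are nonnegative integers such that
\begin{equation}
h_i = h_{2m+2-i} \ \text{ for all } i \qquad \text{and} \qquad
h_i \le h_{i+2} \ \text{ for } 0 \le i \le m.
\label{ineq}
\end{equation}
\label{thm:tables}
\end{theorem}

Unless all $a_i$ and $b_j$ are even, the nonzero $h_i$ have indices of a
single parity, and (\ref{ineq}) says that they form a symmetric and unimodal
sequence. If $p$ and $q$ are even, the series is nonzero for every choice of
margins. For $a = (3,7)$ and $b = (1,3,3,3)$, for instance, we have
$O(2r) = \binom{3r+1}{3} - \binom{2r+1}{3}$ and the numerator is
$3t^2 + 13t^4 + 3t^6$. The corresponding transportation polytope is not
Gorenstein: the numerator of its Ehrhart series is $1 + 12t + 6t^2$.

We recall how the theorem of Athanasiadis has developed. Bruns and R\"omer
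\cite{BR} extended it to Gorenstein polytopes with a regular unimodular
triangulation. Adiprasito, Papadakis and Petrotou \cite{APP}, in work
announced with Steinmeyer \cite{APPS}, replaced the triangulation by the
integer decomposition property (IDP). There are further extensions to
$F$-pure Gorenstein rings of characteristic two \cite{AKOPP} and, as far as
unimodality is concerned, to nearly Gorenstein IDP polytopes \cite{HM}. For a
general IDP polytope the coefficients of the numerator decrease from half the
dimension onwards \cite[Corollary 2.2]{APP}. However, they are symmetric only
in the Gorenstein case, and Ferroni \cite{Fe} has shown that they need not be
unimodal.

Our main result, Theorem \ref{thm:main}, gives symmetric and unimodal
sequences for every IDP polytope. It concerns the lattice points in the cone
over the polytope which belong to a fixed residue class modulo two, possibly
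counted with a weight. For a Gorenstein polytope, one particular class gives
back the Ehrhart series and the results of \cite{Ath, BR, APP} just quoted,
while the zero class of any IDP polytope gives \cite[Corollary 2.2]{APP}.
Other choices give Theorem \ref{thm:tables}, a theorem on half-open polytopes
which contains Br\"and\'en's unimodality theorem for sign-graded posets
\cite{Bra} (Corollary \ref{cor:half}) and results on magic labelings of graphs
which need not be regular (Corollary \ref{cor:graphs}). In the unweighted
symmetric case, no further homogeneous linear inequalities hold in general
(Remark \ref{rem:sharp}).

Two ideas are taken from earlier work. Differentiating in characteristic two
with respect to the coefficients of a generic system of parameters is the
method of Papadakis and Petrotou \cite{PP}. It was applied to polytopes in
\cite{APP} and related to Frobenius splitting in \cite{AKOPP}. Viewing the
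lattice points of a Gorenstein cone as a residue class modulo two is a device
of Liu and Tang \cite[Section 2]{LT}. What is new here is a Lefschetz property
for the module attached to an arbitrary class (Lemma \ref{lem:key}), together
with its consequences.

\section{Background}
\label{back}

This section fixes notation and states the results on which we rely. General
references are \cite{BH, StCCA, StEC}.

\vspace{0.1 in}
\noindent
{\bf Cones and lattice points.}
Let $P \subseteq \RR^q$ be an $m$-dimensional polytope with integer vertices.
We write $C \subseteq \RR^{q+1}$ for the cone generated by $P \times \{1\}$,
and $C^\circ$ and $\partial C$ for its relative interior and boundary. Let
$\Lambda$ be the lattice of integer points in the linear span of $C$. The last
coordinate of a point $x$ is its \emph{degree}, denoted $\deg x$. The points of
$C \cap \Lambda$ of degree $r$ correspond to the integer points of $rP$, and we
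denote by $V$ the set of those of degree one. The polytope $P$ is \emph{IDP} if
every element of $C \cap \Lambda$ is a sum of elements of $V$. A rational
polytope with this property necessarily has integer vertices. Polytopes with a
unimodular triangulation are IDP.

For a facet $F$ of $C$, let $\ell_F$ be the linear form on the span of $C$ which
vanishes on $F$, is nonnegative on $C$ and maps $\Lambda$ onto $\ZZ$. By Farkas'
lemma, every linear form which is nonnegative on $C$ is a nonnegative
combination of the $\ell_F$. The polytope $P$ is \emph{Gorenstein} if some
$\rho \in \Lambda$ satisfies $\ell_F(\rho) = 1$ for all $F$.

\vspace{0.1 in}
\noindent
{\bf Semigroup rings.}
Let $K$ be a field and let $\Gamma$ be one of the lattices $\Lambda$ and
$2\Lambda$. The ring $K[C \cap \Gamma]$ has a $K$-basis of monomials $z^x$, for
$x \in C \cap \Gamma$, and is graded by $\deg z^x = \deg x$. The monomials with
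$x \in C^\circ$ span an ideal $K[C^\circ \cap \Gamma]$. Hochster proved that the
ring is Cohen--Macaulay of dimension $m+1$, and Danilov and Stanley proved that
the ideal is its graded canonical module. We use these theorems in the following
standard form, where $\theta M$ stands for
$\theta_1 M + \cdots + \theta_{m+1} M$.

\begin{lemma} {\rm (\cite[Theorem 6.3.5 and Sections 3.3, 3.6]{BH})}
Let $S = K[C \cap \Gamma]$ and $I = K[C^\circ \cap \Gamma]$, and let
$\theta_1,\dots,\theta_{m+1}$ be a system of parameters for $S$ consisting of
homogeneous elements of degree two. Then $S$ and $I$ are free modules of finite
rank over the polynomial ring $K[\theta_1,\dots,\theta_{m+1}]$, the space
$(I/\theta I)_{2m+2}$ is one-dimensional and multiplication
\[ (I/\theta I)_i \times (S/\theta S)_{2m+2-i} \longrightarrow
(I/\theta I)_{2m+2} \]
is a perfect pairing for every integer $i$.
\label{lem:dual}
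\end{lemma}

\vspace{0.1 in}
\noindent
{\bf Face enumeration.}
The $h$-polynomial of a $(d-1)$-dimensional simplicial complex $\Delta$ is
$h(\Delta, t) = \sum_{\tau \in \Delta} t^{|\tau|} (1-t)^{d-|\tau|}$. By the
$g$-theorem \cite[Section III.1]{StCCA}, a sequence $(h_0,\dots,h_d)$ is the
$h$-vector of a simplicial $d$-polytope exactly when it is symmetric and
$(h_0, h_1 - h_0,\dots,h_{\lfloor d/2 \rfloor} - h_{\lfloor d/2 \rfloor - 1})$
is an initial segment of the Hilbert function of a standard graded algebra. A
complex is \emph{flag} if its minimal nonfaces have two elements. Gal's
conjecture, proved by Choi \cite[Theorem 1.2]{Ch}, states that the
$h$-polynomial of a flag simplicial $(d-1)$-sphere is a nonnegative combination
of the polynomials $t^i (1+t)^{d-2i}$. We need it only for the last assertion of
Proposition \ref{prop:tri}.

\section{Special classes}
\label{special}

We keep the notation of Section \ref{back}. By a \emph{class} we mean a coset
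$c$ of $2\Lambda$ in $\Lambda$. We call $c$ \emph{special} if
$c \cap \partial C = \emptyset$. This happens if and only if every $\ell_F$ is
odd on $c$. Indeed, a class on which $\ell_F$ is odd misses $F$. If $\ell_F$ is
even on $c$, then it vanishes at some point of $c$, since
$\ell_F(\Lambda) = \ZZ$. Adding to that point a large even multiple of a lattice
point in the relative interior of $F$ gives an element of $c \cap F$.

\begin{example}
If $P$ is Gorenstein, then $\rho + 2\Lambda$ is special. This covers the setting
of \cite[Theorem 3.5]{Ath}. There, each facet $F$ misses exactly one of the
vertices $v_1,\dots,v_n \in V$ of a special simplex, and these vertices lie in
all maximal simplices of a unimodular triangulation \cite[Lemma 3.4]{Ath}. A
maximal simplex with a facet in $F$ shows that $\ell_F$ takes the value one at
the vertex missed by $F$. Hence $P$ is IDP and Gorenstein, with
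$\rho = v_1 + \cdots + v_n$.
\label{ex:gor}
\end{example}

\begin{example}
Suppose that $P = \{x \in \RR^q: x \ge 0, \ \Phi x = b\}$ for a matrix $\Phi$
and a vector $b$. Consider the points $(x,r) \in C \cap \Lambda$ for which all
coordinates of $x$ are odd and $r$ has a fixed parity. If such points exist, they
form the set $c \cap C$ for a single class $c$. Their coordinates are positive,
so they lie in $C^\circ$ and $c$ is special.
\label{ex:odd}
\end{example}

Let $K$ be the field of rational functions over $\FF_2$ in independent variables
$a_{j,v}$, for $0 \le j \le m+1$ and $v \in V$. The ring $S = K[C \cap \Lambda]$
and the ideal $I = K[C^\circ \cap \Lambda]$ decompose as
\[ S = \bigoplus_c S^c, \qquad I = \bigoplus_c I^c, \]
where $S^c$ and $I^c$ are spanned by the monomials with exponent in $c$. For the
zero class we get $S^0 = K[C \cap 2\Lambda]$ and $I^0 = K[C^\circ \cap 2\Lambda]$.
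Since $c + c = 0$, we have $I^c S^c \subseteq I^0$ for every $c$. Set
\[ \theta_j = \sum_{v \in V} \, a_{j,v} \, z^{2v} \in S^0
\qquad (0 \le j \le m+1). \]
As $V$ generates the cone $C$, both $S$ and $S^0$ are finite modules over the
algebra generated by the $z^{2v}$. The generic combinations
$\theta_1,\dots,\theta_{m+1}$ of these generators therefore form a system of
parameters for both rings. We write
\[ A^c = S^c / \theta S^c, \qquad B^c = I^c / \theta I^c, \]
where, as in Lemma \ref{lem:dual}, the symbol $\theta$ refers to
$\theta_1,\dots,\theta_{m+1}$ and does not include $\theta_0$.

\begin{lemma}
For every class $c$ and integer $i$, multiplication
$B^c_i \times A^c_{2m+2-i} \to B^0_{2m+2} \cong K$ is a perfect pairing.
Moreover, if $h_i = \dim_K B^c_i$, then
\[ \sum_{x \in c \cap C^\circ} t^{\deg x} =
\frac{\sum_{i=0}^{2m+2} h_i t^i}{(1-t^2)^{m+1}}, \qquad
\sum_{x \in c \cap C} t^{\deg x} =
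\frac{\sum_{i=0}^{2m+2} h_{2m+2-i} t^i}{(1-t^2)^{m+1}}. \]
\label{lem:classes}
\end{lemma}
\begin{proof}
We have $S/\theta S = \bigoplus A^c$ and $I/\theta I = \bigoplus B^c$. Lemma
\ref{lem:dual}, applied to $\Lambda$ and to $2\Lambda$, shows that
$(I/\theta I)_{2m+2}$ and its summand $B^0_{2m+2}$ are both one-dimensional.
Thus $B^c_{2m+2} = 0$ for $c \ne 0$. Since $B^c A^{c'} \subseteq B^{c+c'}$, the
summands $B^c$ and $A^{c'}$ are orthogonal in the pairing of Lemma \ref{lem:dual}
whenever $c \ne c'$. The first assertion follows. It implies that
$\dim_K A^c_i = h_{2m+2-i}$ and that $h_i = 0$ for $i > 2m+2$. Finally, $I^c$ and
$S^c$ are graded direct summands of free modules over
$K[\theta_1,\dots,\theta_{m+1}]$, and hence are free. This gives the two formulas
for their Hilbert series.
\end{proof}

\begin{lemma}
If $P$ is IDP, then multiplication by $\theta_0$ is an injective map
$B^c_i \to B^c_{i+2}$ for every class $c$ and every $i \le m$.
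\label{lem:key}
\end{lemma}
\begin{proof}
Let $N = \theta_1^2 I^0 + \cdots + \theta_{m+1}^2 I^0$, an ideal of $S^0$. We
first show that
\begin{equation}
f \in I^0 \ \text{ and } \ f^2 \in N \quad \Longrightarrow \quad
f \in \theta I^0.
\label{split}
\end{equation}
Choose a basis of $K$ over its subfield of squares which contains $1$. For
$a \in K$, let $\pi(a)$ be the square root of the coefficient of $1$ in $a$. The
map $\pi$ is additive, with $\pi(1) = 1$ and $\pi(b^2 a) = b \, \pi(a)$. Define an
additive map $\varphi: S^0 \to S^0$ by
\[ \varphi(a z^x) = \begin{cases} \pi(a) \, z^{x/2} & \text{if } x \in 4\Lambda, \\
0 & \text{otherwise.} \end{cases} \]
Then $\varphi(1) = 1$ and $\varphi(I^0) \subseteq I^0$. Since squaring is
additive, $\varphi(f^2 g) = f \varphi(g)$ for all $f, g \in S^0$. Thus
$f^2 = \sum_{j \ge 1} \theta_j^2 g_j$ with $g_j \in I^0$ gives
$f = \sum_{j \ge 1} \theta_j \varphi(g_j)$, which proves (\ref{split}).

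Now let $u \in I^c$ be homogeneous of degree $i$, with
$\theta_0 u \in \theta I^c$. Multiplying by $u$ gives
$\theta_0 u^2 \in \theta I^0$, and multiplying further by
$\theta_1 \cdots \theta_{m+1}$ gives
\begin{equation}
\theta_0 \theta_1 \cdots \theta_{m+1} \, u^2 \in N.
\label{product}
\end{equation}
Let $\partial_{j,v}$ be the derivation of $S$ which applies
$\partial / \partial a_{j,v}$ to the coefficient of each monomial. It preserves
$I^0$ and annihilates all squares, so it preserves $N$. We also have
$\partial_{j,v} \theta_j = z^{2v}$ and $\partial_{j,v} \theta_s = 0$ for
$s \ne j$. Applying $\partial_{0,v_0} \cdots \partial_{m+1,v_{m+1}}$ to
(\ref{product}), we find that
\begin{equation}
z^{2(v_0 + \cdots + v_{m+1})} \, u^2 \in N
\quad \text{for all } v_0,\dots,v_{m+1} \in V.
\label{monomial}
\end{equation}

Let $x$ be any point of $c \cap C$ of degree $2m+2-i$. This degree is at least
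$m+2$ and $P$ is IDP, so $x = v_0 + \cdots + v_{m+1} + y$ with $v_j \in V$ and
$y \in C \cap \Lambda$. Multiplying (\ref{monomial}) by $z^{2y} \in S^0$ yields
$(z^x u)^2 \in N$. Since $z^x u \in I^0$, it follows from (\ref{split}) that
$z^x u \in \theta I^0$. The monomials $z^x$ span $A^c_{2m+2-i}$, so the image of
$u$ in $B^c_i$ is zero by Lemma \ref{lem:classes}.
\end{proof}

We come to the main result. A \emph{weight of degree $k$} is a product $w$ of
$k \ge 0$ real linear forms, each nonnegative on $C$. For $k = 0$ we have $w = 1$.

\begin{theorem}
Let $P$ be an $m$-dimensional IDP polytope, let $c$ be any class and let $w$ be a
weight of degree $k$. Set $e = m+k+1$. Then
\begin{equation}
\sum_{x \in c \cap C^\circ} w(x) \, t^{\deg x} =
\frac{h_0 + h_1 t + \cdots + h_{2e} t^{2e}}{(1-t^2)^e},
\label{main}
\end{equation}
where the $h_i$ are nonnegative and have the following properties.
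\begin{enumerate}
\itemsep=0pt
\item[(i)] $h_i \le h_{i+2}$ for $0 \le i < e$.
\item[(ii)] $h_i = h_{2e-i}$ for all $i$ if and only if $w$ vanishes on
$c \cap \partial C$.
\end{enumerate}
In particular, if $c$ is special and $w = 1$, then the $h_i$ are nonnegative
integers satisfying {\rm (\ref{ineq})}.
\label{thm:main}
\end{theorem}
\begin{proof}
We prove (\ref{main}), nonnegativity and (i) together with the formula
\begin{equation}
\sum_{x \in c \cap C} w(x) \, t^{\deg x} =
\frac{h_{2e} + h_{2e-1} t + \cdots + h_0 t^{2e}}{(1-t^2)^e}.
\label{closed}
\end{equation}
Since $w \ge 0$ on $C$, comparing (\ref{main}) with (\ref{closed}) then gives (ii).

For $k = 0$ these statements are Lemmas \ref{lem:classes} and \ref{lem:key}. For
fixed $k$ they are preserved under nonnegative combinations of weights, so we may
assume that $w = \ell_1 \cdots \ell_k$, where each $\ell_j$ is one of the forms
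$\ell_F$. Consider the cone
\[ \tilde{C} = \{(x,y) \in C \times \RR^k: 0 \le y_j \le 2\ell_j(x)
\text{ for } 1 \le j \le k\}, \]
with lattice $\Lambda \times \ZZ^k$ and $\deg(x,y) = \deg x$. It is the cone over
a polytope $\tilde{P}$ of dimension $m+k$. If $(x,y)$ is a lattice point of
$\tilde{C}$ and $x = v_1 + \cdots + v_r$ with $v_s \in V$, then each $y_j$ is a sum
of integers $y_{j,1},\dots,y_{j,r}$ with $0 \le y_{j,s} \le 2\ell_j(v_s)$. Hence
$\tilde{P}$ is IDP.

Let $\tilde{c}$ be the class of points $(x,y)$ with $x \in c$ and all $y_j$ odd.
Over a point $x \in c \cap C$ lie exactly $w(x)$ points of
$\tilde{c} \cap \tilde{C}$, and they are interior to $\tilde{C}$ precisely when
$x \in C^\circ$. The statements for $(P,c,w)$ are therefore those for
$(\tilde{P}, \tilde{c}, 1)$, which have been proved.
\end{proof}

All points of a class have degrees of the same parity. So, when the condition in
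(ii) holds, the nonzero $h_i$ form a symmetric and unimodal sequence. The condition
can be met for every class $c$, by taking for $w$ the product of the forms $\ell_F$
which are even on $c$. Encoding a weight by additional coordinates is a known
technique; see \cite{DEKW}.

\vspace{0.1 in}
\noindent
{\bf Half-open polytopes.}
Given a set $\fF$ of facets of $C$, let $E_\fF(r)$ be the number of points of
$C \cap \Lambda$ of degree $r$ which lie on no facet in $\fF$. For
$\fF = \emptyset$ this is the Ehrhart polynomial of $P$.

\begin{corollary}
Let $P$ be an $m$-dimensional IDP polytope. Suppose that some $\rho \in \Lambda$
satisfies $\ell_F(\rho) = -1$ for $F \in \fF$ and $\ell_F(\rho) = 1$ for
$F \notin \fF$, and let $d = m + 1 - \deg \rho$. Then
\[ \sum_{r \ge 0} \, E_\fF(r) \, t^r =
\frac{h^*_0 + h^*_1 t + \cdots + h^*_d t^d}{(1-t)^{m+1}}, \]
where $h^*_i = h^*_{d-i}$ for all $i$ and
$0 \le h^*_0 \le h^*_1 \le \cdots \le h^*_{\lfloor d/2 \rfloor}$. If
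$\fF = \emptyset$, then $(h^*_0,\dots,h^*_d)$ is the $h$-vector of a simplicial
$d$-polytope.
\label{cor:half}
\end{corollary}
\begin{proof}
The class $c = \rho + 2\Lambda$ is special. For $x \in \Lambda$ we have
$\rho + 2x \in C^\circ$ if and only if $\ell_F(x) \ge 1$ for $F \in \fF$ and
$\ell_F(x) \ge 0$ for $F \notin \fF$. With $n = \deg \rho$ and $w = 1$, the series
(\ref{main}) is thus $t^n \sum_r E_\fF(r) t^{2r}$, and $h^*_i = h_{n+2i}$. Theorem
\ref{thm:main} gives $h^*_i = h^*_{d-i}$, so that $h^*_i = 0$ for $i > d$, and
$0 \le h^*_i \le h^*_{i+1}$ for $2i < d$.

If $\fF = \emptyset$, then $I^c = z^\rho S^0$. After all degrees are halved,
$S^0/(\theta_0,\dots,\theta_{m+1})$ is a standard graded algebra. By Lemma
\ref{lem:key}, its dimension in degree $i$ is $h^*_i - h^*_{i-1}$ for
$1 \le i \le d/2$, and the $g$-theorem applies.
\end{proof}

The case $\fF = \emptyset$ is the theorem of \cite{APP} on Gorenstein polytopes. By
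Example \ref{ex:gor}, it includes the assertions about the $h$-vector in
\cite[Theorem 3.5]{Ath}.

\vspace{0.1 in}
\noindent
{\bf Weighted Ehrhart polynomials.}
The zero class gives a statement in which residues no longer appear. The
nonnegativity asserted in it is known \cite{BDD}.

\begin{corollary}
Let $P$ be any $m$-dimensional IDP polytope and let $w$ be a weight of degree $k$
which vanishes on $\partial C$, such as $\prod_F \ell_F$. With $e = m+k+1$ we have
\[ \sum_{x \in C \cap \Lambda} w(x) \, t^{\deg x} =
\frac{h^*_0 + h^*_1 t + \cdots + h^*_e t^e}{(1-t)^e}, \]
where $h^*_i = h^*_{e-i}$ for all $i$ and
$0 \le h^*_0 \le h^*_1 \le \cdots \le h^*_{\lfloor e/2 \rfloor}$.
\label{cor:weight}
\end{corollary}
\begin{proof}
Take $c = 2\Lambda$ in Theorem \ref{thm:main}. Since $w(2x) = 2^k w(x)$, we have
$h_{2i} = 2^k h^*_i$.
\end{proof}

\vspace{0.1 in}
\noindent
{\bf Triangulations and sign-graded posets.}
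If $P$ has a unimodular triangulation, the numerator of a special class can be
expressed through simplicial spheres. A family of spheres takes the place of the
single sphere in \cite{Ath}. For the class of Example \ref{ex:gor} the next
statement is due to Liu and Tang \cite[Theorems 1.2 and 3.1]{LT}, and their argument
carries over. We regard the faces of a triangulation as subsets of $V$.

\begin{proposition}
Let $\Delta$ be a unimodular triangulation of $P$, let $c$ be a special class and let
$w = 1$. The numerator in {\rm (\ref{main})} equals
\[ \sum_\sigma \, t^{|\sigma|} \, h(\lk_\Delta \, \sigma, t^2), \]
where $\sigma$ runs over the faces of $\Delta$ whose vertices add up to an element of
$c$. The link of each such face is a sphere of dimension $m - |\sigma|$. If $\Delta$ is
flag, then the numerator is a nonnegative combination of the polynomials
$t^i (1+t^2)^{m+1-i}$.
\label{prop:tri}
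\end{proposition}
\begin{proof}
Every $x \in C \cap \Lambda$ is uniquely a positive integer combination of the vertices
of a face of $\Delta$. Let $\sigma$ be the set of vertices with an odd coefficient. Then
$x \in c$ if and only if $\sum_{v \in \sigma} v \in c$. The points with a given $\sigma$
have generating function
\[ \left( \frac{t}{1-t^2} \right)^{|\sigma|} \sum_{\tau \in \lk_\Delta \sigma}
\left( \frac{t^2}{1-t^2} \right)^{|\tau|} =
\frac{t^{|\sigma|} \, h(\lk_\Delta \, \sigma, t^2)}{(1-t^2)^{m+1}}, \]
which proves the formula. Since $c$ is special, no face $\sigma$ in the sum is contained
in the boundary of $P$, so its link is a sphere. Links in a flag complex are flag, and the
last assertion follows from \cite[Theorem 1.2]{Ch}.
\end{proof}

Let $Q$ be a poset on $\{1,\dots,m\}$, not necessarily naturally labeled, and let $P$ be
the polytope of order-reversing maps $Q \to [0,1]$. Its facets correspond to the cover
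relations of $Q$ with a minimum and a maximum adjoined. Let $\fF$ correspond to the covers
$i <_Q j$ with $i > j$. The numerator of $\sum_r E_\fF(r) t^r$ then counts the linear
extensions of $Q$ by descents \cite[Theorem 3.15.8]{StEC}. Give the covers in $\fF$ the
sign $-1$ and the others the sign $+1$. A point $\rho$ as in Corollary \ref{cor:half}
exists exactly when the signs have the same sum along all maximal chains, that is, when
$Q$ is \emph{sign-graded}. The canonical triangulation of $P$ is unimodular and flag. So
Corollary \ref{cor:half} and Proposition \ref{prop:tri} specialize to the unimodality and
$\gamma$-positivity theorems of Br\"and\'en \cite{Bra}. The naturally labeled case of the
former, due to Reiner and Welker \cite{RW}, is the one recovered in \cite{Ath}.

\section{Linear Diophantine systems}
\label{linear}

We now restate Theorem \ref{thm:main} for systems of linear equations, deduce the results
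on tables and graphs and discuss how far the theorem can be improved.

\begin{corollary}
Suppose that $P = \{x \in \RR^q: x \ge 0, \ \Phi x = b\}$ is an $m$-dimensional IDP
polytope.
\begin{enumerate}
\itemsep=0pt
\item[(i)] The number $O(r)$ of solutions of $\Phi x = rb$ in positive odd integers
satisfies {\rm (\ref{series})} and {\rm (\ref{ineq})}, with nonnegative integers $h_i$.
\item[(ii)] Let $W(r)$ be the sum of $x_1 x_2 \cdots x_q$ over the solutions of
$\Phi x = rb$ in nonnegative integers. Then $(1-t)^{m+q+1} \sum_r W(r) t^r$ is a polynomial
whose coefficients are nonnegative, unimodal and symmetric about $(m+q+1)/2$.
\end{enumerate}
\label{cor:systems}
\end{corollary}
\begin{proof}
By Example \ref{ex:odd}, the series in (i) is the sum of the series of at most two special
classes, one for each parity of $r$. Theorem \ref{thm:main} applies to each of them. The
weight in (ii) vanishes on $\partial C$, since points of $C$ with positive coordinates are
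interior. Thus (ii) is a case of Corollary \ref{cor:weight}.
\end{proof}

If $\Phi$ is totally unimodular, $b$ is an integer vector and $P$ is nonempty and bounded,
then $P$ is IDP by a theorem of Baum and Trotter \cite[Theorem 19.4]{Sch}. This applies to
incidence matrices of bipartite graphs.

\vspace{0.1 in}
\noindent
\emph{Proof of Theorem \ref{thm:tables}.} The row and column sums of a $p \times q$ matrix
are given by the incidence matrix of the complete bipartite graph $K_{p,q}$. The nonnegative
matrices with margins $a_i$ and $b_j$ therefore form an IDP polytope. It contains the positive
matrix with entries $a_i b_j / \sum_s a_s$, so its dimension is $(p-1)(q-1)$. Now apply
Corollary \ref{cor:systems} (i).
\qed

\vspace{0.1 in}
\noindent
{\bf Magic labelings of graphs.}
Let $G$ be a graph with $q$ edges, possibly multiple, and no loops. A \emph{magic labeling of
index $r$} gives the edges nonnegative integer labels which add up to $r$ at each vertex. Assume
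that $G$ has a magic labeling of positive index, and let $m$ be the dimension of the polytope
$P_G$ of nonnegative real labelings of index one.

\begin{corollary}
Let $s = 1$ if $G$ is bipartite and $s = 2$ otherwise. Let $O(r)$ be the number of magic
labelings of $G$ of index $sr$ with only odd labels, and let $W(r)$ be the sum, over all magic
labelings of index $sr$, of the product of the labels. Then both conclusions of Corollary
\ref{cor:systems} hold.
\label{cor:graphs}
\end{corollary}
\begin{proof}
It suffices to show that $sP_G$ is IDP. The bipartite case was noted above. In general, a
labeling of index $2r$ may be read as a $2r$-regular multigraph. By Petersen's theorem \cite{Pe},
such a multigraph is the union of $r$ edge-disjoint $2$-factors.
\end{proof}

If $G$ is bipartite and regular of degree $n$, then $O(2r+n)$ is the number of all magic labelings
of index $r$, and we obtain the unimodality statement of \cite[Corollary 4.5]{Ath}. Odd labelings
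can exist only if all degrees of $G$ have the same parity. The statement about $W(r)$ has content
for every graph with a positive magic labeling.

\begin{remark}
For a special class we have $h_0 = 0$. Every homogeneous linear inequality which is valid for the
special classes of all $m$-dimensional IDP polytopes follows from this equation, nonnegativity and
(\ref{ineq}). Indeed, the cone defined by these conditions is generated by the polynomials
\[ t^n + t^{n+2} + \cdots + t^{2m+2-n} \qquad (1 \le n \le m+1), \]
and each of them occurs. To see this, let $d = m+1-n$ and take the $(n-1)$-fold lattice pyramid over
the simplex whose vertices are the $d$ unit vectors in $\RR^d$ and the negative of their sum. This
polytope has a unimodular triangulation, is Gorenstein with $\deg \rho = n$ and has Ehrhart numerator
$1 + t + \cdots + t^d$.

Known examples rule out three other strengthenings of the case $w = 1$. Unimodality fails for special
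classes if $P$ is not assumed to be IDP \cite{MP}. It fails for the zero class of some IDP polytopes
\cite{Fe}. Finally, it cannot be improved to log-concavity, even for Gorenstein IDP polytopes
\cite[Theorem 1.4]{Fe}.
\label{rem:sharp}
\end{remark}

\begin{remark}
We have not been able to decide whether Corollary \ref{cor:weight}, for $w = \prod_F \ell_F$, holds for
all integer polytopes. Its unimodality assertion does hold for all integer simplices. In that case $w$
is a positive multiple of the product of the coordinates with respect to the vertices
$v_0,\dots,v_m \in V$. Since
$\sum_{n \ge 0} (\lambda + n) t^n = (\lambda + (1-\lambda)t)/(1-t)^2$, the numerator is a positive
multiple of
\[ \sum_\lambda \ t^{\lambda_0 + \cdots + \lambda_m} \prod_{j=0}^m
\bigl( \lambda_j + (1 - \lambda_j) t \bigr), \]
summed over all $\lambda \in [0,1)^{m+1}$ with $\sum \lambda_j v_j \in \Lambda$. Each summand is the
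generating function of an integer translate of a sum of independent Bernoulli variables, with mean
$m+1$. Such a distribution is unimodal, and its mode equals its mean when the mean is an integer
\cite{Da}. All summands thus peak at $m+1$, and their sum is unimodal.
\end{remark}

\end{document}
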